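# Unstable conditionals determine the equilibrium state: Bowen potentials, neutral centers, and a counterexample

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1 Previous results

Carrasco and Rodriguez-Hertz [CR3], extending [CR2], proved the following. For a topologically mixing metric Anosov flow and a Hölder potential, there is a family $\nu^u$ of measures on the strong unstable leaves such that any probability with conditionals $\nu^u$, invariant or not, is the equilibrium state.

The corresponding uniqueness theorems for transverse measures are due to Bowen–Marcus [BM] for the zero potential, and to Babillot–Ledrappier [BL], Schapira [Sc] and Paulin–Pollicott–Schapira [PPS, Ch. 10] for Hölder potentials. Some of these works also treat noncompact spaces, which we do not. For homogeneous systems with zero potential, see [Ve, Wi].

For general partially hyperbolic systems with neutral center, the known characterizations concern *invariant* measures.

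- Climenhaga, Pesin and Zelerowicz [CPZ] construct leaf measures and prove uniqueness of the equilibrium state for potentials with the Bowen property.
- For center isometries and Hölder potentials admitting a family $\nu^u$, [CR1, Theorem B] shows that an invariant probability with these conditionals is an equilibrium state.

The last question in the introduction of [CR1] asks whether invariance can be dropped:

> Let $f$ be a $C^2$ center isometry and $\varphi$ a Hölder potential admitting a family $\nu^u$. Is every probability with conditionals $\nu^u$ an equilibrium state?

We extend the theorem of [CR3] to all Bowen potentials, on a class of systems that includes all mixing center isometries. This answers the question positively for Bowen potentials. We then show that in general the answer is negative, even when both strong foliations are minimal.

### 1.2 Setting

Let $f$ be a homeomorphism of a compact metric space $(X,d)$. The *leaf* of $x$ is
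$$W(x)=\{y: d(f^{-k}x,f^{-k}y)\to0\text{ as }k\to\infty\}.$$
For $n\in\mathbb Z$ put
$$\rho_n(x,y)=\sup_{k\le n}d(f^kx,f^ky),\qquad U_n(x,s)=\{y\in W(x):\rho_n(x,y)\le s\}.$$
We assume two axioms.

**(A1)** For some $\varepsilon_0>0$, $\rho_{-k}(x,y)\to0$ as $k\to\infty$, uniformly over $x\in X$ and $y\in U_0(x,\varepsilon_0)$.

**(A2)** For every $\varepsilon>0$ there is $\delta>0$ such that, if $d(x,y)\le\delta$, some $z\in U_0(x,\varepsilon)$ satisfies $d(f^kz,f^ky)\le\varepsilon$ for all $k\ge0$.

These hold for time-one maps of metric Anosov flows, for center isometries, and for the partially hyperbolic sets of [CPZ]. Center isometries include time-one maps of frame flows and regular elements of Anosov actions.

Indeed, in each case let $\langle x,y\rangle$ be the intersection of the local unstable plaque of $x$ with the local center-stable plaque of $y$. Forward iterates are equicontinuous along center-stable plaques, which gives (A2). If $y\in U_0(x,\varepsilon_0)$ with $\varepsilon_0$ small, then $\langle x,y\rangle=f^k\langle f^{-k}x,f^{-k}y\rangle$ for all $k\geq 0$. The same equicontinuity gives $\langle x,y\rangle=y$. So $y$ lies in the unstable plaque of $x$. This proves (A1) and shows that $W(x)$ is the strong unstable leaf.

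For $n\ge0$ let $d_n(x,y)=\max_{0\le k\le n}d(f^kx,f^ky)$. Its closed balls are $B_n(x,s)$, and $B=B_0$. Write $S_n\varphi=\sum_{k=0}^{n-1}\varphi\circ f^k$ and $S_{-n}\varphi=-S_n\varphi\circ f^{-n}$. A continuous $\varphi$ has the *Bowen property* if, for some $\varepsilon_0>0$,
$$\sup\{|S_n\varphi(x)-S_n\varphi(y)|:n\ge0,\ d_n(x,y)\le\varepsilon_0\}<\infty .$$
We rescale $d$ so that $\varepsilon_0=1$ works here and in (A1), and write $U_n(x)=U_n(x,1)$. Each leaf carries the topology of $\rho_0$.

A *family* $\nu$ assigns to each $x$ a nonzero Radon measure $\nu_x$ on $W(x)$, with $\nu_y$ proportional to $\nu_x$ for $y\in W(x)$. A *plaque partition* is a partition of a Borel set into the fibres of a Borel map to a standard Borel space, each fibre being relatively compact in a leaf. A probability $m$ *has conditionals $\nu$* if, for every plaque partition $\xi$, its Rokhlin conditionals are $\nu_x(\,\cdot\mid\xi(x))$ almost everywhere.

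This is the sense in which the hypothesis is used in [CR3, §4]; a single partition would leave the transverse measure free. Every probability $m$ has an essentially unique family of conditionals $(m_x)$, up to scalars (see §2).

Let $P$ be the topological pressure of $\varphi$. A nonzero Radon measure $\nu$ on a leaf $L$ is *$C$-Gibbs* if
$$G_\nu(x,n):=\nu(U_n(x))\,e^{nP-S_n\varphi(x)}$$
satisfies $G_\nu(x,n)\le C\,G_\nu(x,n')$ for all $x\in L$ and $n,n'\in\mathbb Z$. A *Gibbs family* is a family of $C$-Gibbs measures with a common $C$. No continuity or equivariance is required.

### 1.3 Results

**Theorem A.** *Let $f$ be topologically mixing and satisfy (A1) and (A2), and let $\varphi$ have the Bowen property. Then $\varphi$ has a unique equilibrium state $\mu$, and the following hold.*

**(a)** *There is a Gibbs family, defined on every leaf, such that $\mu$ is the one and only probability, invariant or not, with these conditionals.*

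**(b)** *Every Gibbs family $\nu$ gives the conditionals of at most one probability $m$. This $m$ satisfies $K^{-1}\mu\le m\le K\mu$ for some $K$. If $f_*\nu_x$ is proportional to $\nu_{fx}$ for all $x$, then $m=\mu$.*

**(c)** *For an arbitrary Borel probability $m$, put*
$$R_n(x)=\frac{m_x(U_n(x))}{m_x(U_{-n}(x))}\;e^{2nP-S_{2n}\varphi(f^{-n}x)},\qquad n\ge0 .$$
*Then $m\ll\mu$ if and only if $\sup_n m\{R_n>M\}\to0$ as $M\to\infty$. If $m\perp\mu$, then $R_n\to\infty$ in $m$-probability.*

To recover [CR3], recall how $\nu^u$ is defined for Hölder $\varphi$. One starts with a continuous family of fully supported Radon measures $\mu^u_L$ on the leaves, satisfying
$$f^{-1}_*\mu^u_{fL}=e^{P-\varphi}\mu^u_L,\tag{1}$$
and sets
$$\nu^u_x=\Delta_x\,\mu^u_{W(x)},\qquad \Delta_x(y)=\exp\sum_{j\ge1}\big(\varphi(f^{-j}y)-\varphi(f^{-j}x)\big).\tag{2}$$
Then $f_*\nu^u_x=e^{\varphi(x)-P}\nu^u_{fx}$. Hence $G_{\nu_x^u}(x,n)=\nu^u_{f^nx}(U_0(f^nx))$, which is bounded above and away from zero. So $\nu^u$ is an equivariant Gibbs family, and (b) applies whenever $\varphi$ has the Bowen property.

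For a metric Anosov flow and a Hölder potential $\psi$, take $f=f_1$ and $\varphi=\int_0^1\psi\circ f_t\,dt$, which has the Bowen property. Each $(f_t)_*\mu$ is an equilibrium state for $\varphi$. Thus $\mu$ is flow-invariant and is the equilibrium state of the flow.

Theorem A therefore improves [CR3] in three ways:

1. The center may have any dimension and need not come from a flow.
2. The potential need only have the Bowen property. The series in (2) is not assumed to converge.
3. Part (c) replaces exact knowledge of the conditionals by a one-sided bound on the masses of balls, and this bound is necessary and sufficient for absolute continuity.

To my knowledge, (c) is new even for Hölder potentials of Anosov flows. Uniqueness of the equilibrium state is already known in the examples above, and we prove it only to cover the axiomatic setting.

Mixing cannot be weakened to transitivity, as the product of a hyperbolic toral automorphism with an irrational rotation shows. The next theorem shows that the Bowen property cannot be replaced by Hölder continuity together with the existence of $\nu^u$.

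**Theorem B.** *There are a real-analytic, volume-preserving center isometry $f$ of $\mathbb T^4$, with minimal strong stable and strong unstable foliations, and a Hölder potential $\varphi$, such that:*

1. *there is a continuous family of fully supported Radon measures satisfying (1);*
2. *some probability $m$ has the conditionals (2) and satisfies $f_*m\perp m$.*

*In particular, $m$ is not an equilibrium state.*

**Sources of the methods.** The partition-sum and entropy arguments follow Bowen [Bo], and pushing leaf measures forward follows Pesin–Sinai [PS]. Leaf measures specified up to bounded factors appear in [BSYY]. The monotone infimum in §4 comes from Marcus [Ma], as in [CR2, CR3]. Those proofs use equicontinuity of leaf averages. We replace it by a domination estimate whose constant is independent of the scale. Theorem B adapts the trapping mechanism for random walks in quasi-periodic environments; compare [CG, Cz].

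## 2. Geometry of the leaves

Put $\omega_k=\sup\{\rho_{-k}(x,y):y\in U_0(x)\}$. By (A1), $\omega_k\to0$, and
$$U_{n+k}(x)\subset U_n(x,\omega_k).\tag{3}$$
Consequently, for $s\le1$, the relation $y\in U_0(x,s)$ is closed in $X\times X$. The sets $U_n(x)$ are compact in the leaf, and $\bigcap_nU_n(x)=\{x\}$. For each $s>0$, every compact subset of $W(x)$ lies in $U_{-n}(x,s)$ for large $n$.

A set is *$(\rho,s)$-separated* if its distinct points are at $\rho$-distance greater than $s$.

**Lemma 1.**

(i) *For $k\geq0$, a $(\rho_{n+k},s)$-separated subset of $U_n(x)$ has cardinality bounded in terms of $k$ and $s$ only.*

(ii) *For every $\varepsilon>0$ there are $k$ and $\delta>0$ with the following property. If $d(x,x')\le\delta$, there is a map $y\mapsto y'$ from $U_0(x)$ to $U_{-k}(x',\varepsilon)$ such that $d(f^jy,f^jy')\le\varepsilon$ for $j\ge-k$, and*
$$\rho_0(x',y')\le\rho_0(x,y)+2\varepsilon,\qquad \rho_n(y_1',y_2')\ge\rho_n(y_1,y_2)-2\varepsilon\quad(n\ge0).$$

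(iii) *For every $\varepsilon>0$ and all large $N$, every set $f^NU_0(x,\varepsilon)$ is $\varepsilon$-dense in $X$.*

*Proof.* (i) Choose $j$ with $2\omega_j<s$. By (3), two of the points are more than $s$ apart at some time in $[n-j,n+k]$. Now use compactness of $(X,d_{j+k})$.

(ii) Let $\delta_1\le\varepsilon$ be given by (A2). Choose $k$ with $\omega_k\le\delta_1/2$. Choose $\delta$ so that $d(f^{-j}x,f^{-j}x')\le\delta_1/2$ for $0\le j\le k$. Apply (A2) to $(f^{-k}x',f^{-k}y)$, and let $y'$ be the $f^k$-image of the resulting point. The inequalities follow by treating times $j\ge-k$ and $j<-k$ separately, using $\rho_{-k}(x,y)\le\varepsilon$.

(iii) Take $\delta\le\varepsilon/2$ from (A2) for $\varepsilon/2$. Apply mixing to a finite open cover by sets of diameter at most $\delta$. For large $N$ and all $x,q$, this gives $y\in B(x,\delta)$ with $f^Ny\in B(q,\delta)$. Apply (A2) to $(x,y)$. ∎

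**Boxes.** Fix $r\le1/32$ such that (A2) holds with $\varepsilon=1/8$ and $\delta=4r$. Fix $k_0$ with $\omega_{k_0}\le r$.

Denote the point given by (A2) by $[x,y]$. It is unique because $\bigcap_nU_n(z)=\{z\}$. It is continuous in $(x,y)$ because its graph is closed.

For $p\in X$ put $Q_p=B(p,4r)$ and $\beta_p(y)=[y,p]$. By the same uniqueness argument, the fibre of $\beta_p:Q_p\to X$ through $y$ is $\Pi_p(y)=Q_p\cap U_0(y,1/4)$. So $\Pi_p$ is a plaque partition, and
$$U_{k_0}(y)\subset U_0(y,r)\subset\Pi_p(y)\subset U_0(y,1/4)\qquad\text{for }y\in B(p,r).\tag{4}$$
Fix a finite set $\mathcal N$ such that the balls $B(p,r)$, $p\in\mathcal N$, cover $X$.

Every compact subset of $W(x)$ lies in the atom through $x$ of one of the countably many partitions $f^n\Pi_p$, with $n\in\mathbb Z$ and $p\in\mathcal N$. The conditionals of a probability $m$ for two plaque partitions are almost everywhere proportional on intersections of atoms, since both induce the conditionals of the common refinement. They therefore glue to the family $(m_x)$ of §1.2.

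The conditionals of $f_*m$ are the images of those of $m$. Conditioning $m$ on a Borel union of leaves does not change its conditionals.

## 3. Gibbs measures

The constants in $\lesssim$ and $\asymp$ depend only on $(X,f,\varphi)$, on the Gibbs constant under discussion, and on any displayed subscripts.

**Lemma 2.** *There is $P'\in\mathbb R$ such that, for all $x\in X$, $n\ge0$, $t\in\{1/2,1\}$, and every maximal $(\rho_n,1/4)$-separated set $E\subset W(x)$,*
$$\sum_{y\in E\cap U_0(x,t)}e^{S_n\varphi(y)}\asymp e^{nP'}.$$

*Proof.* Let $\Lambda_n$ be the supremum of $\sum_Fe^{S_n\varphi}$ over all $x_1\in X$ and all $(\rho_n,1/4)$-separated $F\subset U_0(x_1)$. It is finite by Lemma 1(i). We first show that
$$\sum_{E\cap U_0(x,1/2)}e^{S_n\varphi}\gtrsim\Lambda_n.\tag{5}$$

Take $k,\delta$ from Lemma 1(ii) with $\varepsilon=1/16$. Fix $N\ge k$ so that all sets $f^NU_0(x,1/8)$ are $\delta$-dense. Given $F\subset U_0(x_1)$, choose $x'\in f^NU_0(x,1/8)\cap B(x_1,\delta)$ and transport $F$ to $F'\subset W(x')$.

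The set $f^{-N}F'$ lies in $U_0(x,1/4)$ and is $(\rho_{n+N},1/8)$-separated. Assign to each of its points a point of $E$ at $\rho_n$-distance at most $1/4$. The assigned points lie in $U_0(x,1/2)$, and the assignment is boundedly many-to-one by Lemma 1(i). Each of these steps changes $S_n\varphi$ by a bounded amount. This proves (5).

Next, cover a $(\rho_{n+l},1/4)$-separated subset of $U_0(x)$ by the sets $U_n(y)$, where $y$ runs over a maximal $(\rho_n,1/4)$-separated subset of it. Applying $f^n$ to each part gives $\Lambda_{n+l}\lesssim\Lambda_n\Lambda_l$.

Conversely, let $E'\subset W(x)$ be maximal $(\rho_{n+l},1/4)$-separated. For $y\in E\cap U_0(x,1/2)$, inequality (5) applied to $f^nE'$ gives
$$\sum_{E'\cap U_n(y,1/2)}e^{S_{n+l}\varphi}\gtrsim e^{S_n\varphi(y)}\Lambda_l.$$
These balls lie in $U_0(x)$ and have bounded overlap. Summing over $y$ gives $\Lambda_{n+l}\gtrsim\Lambda_n\Lambda_l$. Fekete's lemma, applied in both directions, yields $\Lambda_n\asymp e^{nP'}$. ∎

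Replace $\varphi$ by $\varphi-P'$. Until the end of §5, we use $0$ in place of $P$ in the definitions of $G_\nu$ and $R_n$. In §5 we verify that the pressure is indeed $0$.

**Lemma 3.** *There is $C_0$ such that every leaf carries a $C_0$-Gibbs measure.*

*Proof.* Let $E_N\subset W(x)$ be maximal $(\rho_N,1/4)$-separated, and put
$$\nu_N=e^{-S_N\varphi(f^{-N}x)}\sum_{z\in E_N}e^{S_{2N}\varphi(f^{-N}z)}\delta_z .$$
Let $y\in W(x)$, $|n|\le N$ and $t\in\{1/2,1\}$. The Bowen property and Lemma 2, applied to $f^nE_N$, give
$$\nu_N(U_n(y,t))\asymp a_N(y)e^{S_n\varphi(y)},\qquad a_N(y)=e^{S_N\varphi(f^{-N}y)-S_N\varphi(f^{-N}x)}.$$
For fixed $y$, the Bowen property keeps $a_N(y)$ in a compact subset of $(0,\infty)$. So a subsequence of $\nu_N$ converges vaguely to some $\nu$.

Let $a(y)$ be a limit point of $a_N(y)$ along that subsequence. The set $U_n(y,1/2)$ is compact and lies in the interior of $U_n(y)$. Hence $\nu(U_n(y,1/2))\asymp a(y)e^{S_n\varphi(y)}$ for all $n$. By (3), the same holds for $U_n(y)$. ∎

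Since $G_{f_*\nu}(fx,n)=e^{\varphi(x)}G_\nu(x,n+1)$, the maps $f^{\pm1}$ preserve the class of $C$-Gibbs measures.

**Lemma 4.** *Let $\nu$ be $C$-Gibbs on $W(x)$ with $\nu(U_0(x))=1$, and let $0<s\le1$.*

(i) *For $y\in U_0(x)$ and $n\ge0$, we have $\nu(U_n(y,s))\asymp_se^{S_n\varphi(y)}$.*

(ii) *For $\delta>0$, $q\in X$ and $N\ge N_0(s,\delta)$, we have $\nu(U_0(x,s)\cap f^{-N}B(q,\delta))\gtrsim_{s,\delta}1$.*

*Proof.* (i) If $\omega_k\le1/2$, then $U_0(y)\subset U_{-k}(x)$ and $U_0(x)\subset U_{-k}(y)$. So $\nu(U_0(y))\asymp1$. Now use the Gibbs inequality at $y$ and (3). This part does not use the Bowen property.

(ii) Put $\varepsilon=\min(s,\delta)/4$, take $N_0$ from Lemma 1(iii), and let $n=N-N_0$. Let $F$ be a maximal $(\rho_n,4\varepsilon)$-separated subset of $U_0(x,\varepsilon)$. By (i), $\sum_Fe^{S_n\varphi}\gtrsim_\varepsilon1$.

For each $y\in F$ choose $\hat y\in U_n(y,\varepsilon)$ with $d(f^N\hat y,q)\le\varepsilon$. The sets $U_N(\hat y,\varepsilon)$ are disjoint and lie in $U_0(x,s)\cap f^{-N}B(q,\delta)$. Each has measure $\gtrsim_\varepsilon e^{S_n\varphi(y)}$. ∎

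**Proposition 5.** *There is an invariant probability $\mu$ whose conditionals are almost everywhere $C_1$-Gibbs, for some $C_1$. Moreover,*
$$\mu(B_n(q,\varepsilon))\asymp_\varepsilon e^{S_n\varphi(q)}\qquad(q\in X,\ n\ge0,\ 0<\varepsilon\le r).\tag{6}$$

*Proof.* Take a $C_0$-Gibbs measure $\nu$ on a leaf $W(x_0)$. Let $g$ be the multiple of $(1-\rho_0(x_0,\cdot))_+$ with $\int g\,d\nu=1$. Let $\mu$ be a weak limit of Cesàro averages of $\sigma_N=f^N_*(g\nu)$. It is invariant, and Lemma 4(ii) gives $\mu(B(q,\delta))\gtrsim_\delta1$.

Choose $r_1\le r$ such that (A2) holds with $\varepsilon=r/2$ and $\delta=2r_1$. Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,r]$ and to $0$ on $[2r,\infty)$. Put $\chi_{q,n}=\chi(d_n(q,\cdot))$.

Fix $p\in X$. Let $q\in B(p,r_1)$, and let $\Pi$ be a plaque of $Q_p$ with $t=\beta_p(\Pi)\in B(p,r_1)$. Put $z=[t,q]$. Then $U_n(z,r/2)\subset\Pi$, and on $\Pi$ we have
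$$1_{U_n(z,r/2)}\le\chi_{q,n}\le1_{U_n(z)}.$$
By Lemma 4(i) and the Bowen property, every $C_0$-Gibbs measure $\nu'$ on the leaf of $\Pi$ satisfies
$$\int_\Pi\chi_{q,n}\,d\nu'\asymp e^{S_n\varphi(q)}\int_\Pi\chi_{q,0}\,d\nu'.\tag{7}$$

The density $g\circ f^{-N}$ of $\sigma_N$ with respect to $f_*^N\nu$ varies by $O(\omega_N)$ on each plaque. Replacing it by its infimum on each plaque changes $\sigma_N|_{Q_p}$ by $o(1)$ in total variation.

Let $\psi\ge0$ be continuous and supported in the open $r_1$-ball about $p$. The function $\chi_{q,n}\cdot\psi\circ\beta_p$, extended by zero, is continuous on $X$. Multiply (7) by $\psi(t)$ and by the infimum of the density, sum over plaques, and pass to the limit. This gives
$$\int\chi_{q,n}\,\psi\circ\beta_p\,d\mu\asymp e^{S_n\varphi(q)}\int\chi_{q,0}\,\psi\circ\beta_p\,d\mu .$$
So (7) holds with $\Pi=\Pi_p(y)$ and $\nu'=\mu_y$ for almost every $y\in Q_p$ with $d(\beta_py,p)<r_1$. By continuity in $q$, it holds simultaneously for all $q\in B(p,r_1)$ and all $n$.

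Finitely many of the open sets $\{y:d(y,p)<r_1/2,\ d(\beta_py,p)<r_1\}$ cover $X$. Let $y$ lie in such a set and let $q\in U_0(y,r_1/2)$. Then
$$1_{U_{n+k_0}(q)}\le 1_{\Pi_p(y)}\,\chi_{q,n}\le1_{U_n(q)}.$$
Hence, for almost every $y$, all $q\in U_0(y,r_1/2)$ and all $n\ge0$,
$$G_{\mu_y}(q,n+k_0)\lesssim G_{\mu_y}(q,0),\qquad G_{\mu_y}(q,k_0)\lesssim G_{\mu_y}(q,n).$$
For almost every $x$ and every $x'\in W(x)$, apply this with $y=f^{-j}x$ and $q=f^{-j}x'$ for all large $j$. By invariance, for any $n,n'\in\mathbb Z$ and large $j$,
$$G_{\mu_x}(x',n)\lesssim G_{\mu_x}(x',-j)\lesssim G_{\mu_x}(x',n').$$
So $\mu_x$ is Gibbs with a uniform constant.

It remains to prove (6). If $y\in B_n(q,r)$, then $\Pi_q(y)\cap B_n(q,r)\subset U_n(y)$. With (4) and Lemma 4(i), this gives the upper bound. For the lower bound, take $\delta\le r$ from (A2) for $\varepsilon/2$. If $y\in B(q,\delta)$, then $\Pi_q(y)\cap B_n(q,\varepsilon)$ contains $U_n([y,q],\varepsilon/2)$. Use Lemma 4(i) and $\mu(B(q,\delta))\gtrsim_\delta1$. ∎

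## 4. Domination

Throughout this section, $m'$ is **any** probability whose conditionals are almost everywhere $C$-Gibbs, and $h\ge0$ is continuous. The implied constants are independent of $h$ and $\eta$.

**Proposition 6.** *For every $\eta>0$, all sufficiently large $n$ and $l$, all $x\in X$, and every $(\rho_{n+l},1/4)$-separated $F\subset U_0(x)$,*
$$\sum_{y\in F}e^{S_{n+l}\varphi(y)}h(f^ny)\lesssim m'(h)+\eta .$$

*Proof.* **Step 1: decomposing a leaf measure.** For a $C$-Gibbs measure $\nu$ and points $x,y$ of its leaf, put
$$\theta(x,y)=\Big(1-\frac{\rho_0(x,y)}r\Big)_+,\qquad w(y)=\int\theta(x,y)\,d\nu(x),$$
$$g_x=\frac{\theta(x,\cdot)}{w},\qquad \nu^x=g_x\nu .$$
The measure $\nu^x$ is unchanged when $\nu$ is rescaled. Fubini's theorem gives
$$\nu=\int\nu^x\,d\nu(x).\tag{8}$$

Normalize $\nu(U_0(x))=1$. By Lemma 4(i), $w\asymp1$ on $U_0(x)$. Also, $w$ is $(1/r)$-Lipschitz for $\rho_0$ on $U_0(x,1/2)$. So $g_x$ is uniformly bounded, uniformly Lipschitz and supported in $U_0(x,r)$, and $g_x\gtrsim1$ on $U_0(x,r/2)$. In particular $\nu^x(1)\asymp1$.

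Define
$$b_n=\inf\frac{\nu^x(h\circ f^n)}{\nu^x(1)},$$
where the infimum is over all $x\in X$ and all $C$-Gibbs measures $\nu$ on $W(x)$.

The probability $f^{-n}_*m'$ has $C$-Gibbs conditionals. It gives mass at least $1/\#\mathcal N$ to some $B(p,r)$ with $p\in\mathcal N$. For almost every $y$ in this ball, (4) shows that its conditional on $\Pi_p(y)$ dominates a fixed multiple of a measure of the form $\nu^y$. Hence
$$b_n\lesssim m'(h).\tag{9}$$

**Step 2: almost minimal averages occur near every point.** With $\nu(U_0(x))=1$, put $\tilde\nu=f^N_*\nu$ and $\tilde g=g_x\circ f^{-N}$. For bounded Borel $H$, formula (8) for $\tilde\nu$ gives
$$\nu^x(H\circ f^N)=\int\tilde\nu^z(\tilde gH)\,d\tilde\nu(z)=\int\tilde g(z)\,\tilde\nu^z(H)\,d\tilde\nu(z)+O(\omega_N\|H\|_\infty).\tag{10}$$
Indeed, $\tilde g$ varies by $O(\omega_N)$ on $U_0(z,r)$. It vanishes there unless $z\in f^NU_0(x)$, a set of $\tilde\nu$-measure one.

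Take $H=h\circ f^n-b_n$. Then $\tilde\nu^z(H)\ge0$ for all $z$, so $b_{n+N}\ge b_n-O(\omega_N\|h\|_\infty)$. It follows that $b_n$ converges to $b:=\sup_nb_n$.

Choose $\nu$ and $x$ attaining $b_{n+N}$ to within $1/N$. Then (10) gives
$$\int\tilde g(z)\,\tilde\nu^z(H)\,d\tilde\nu(z)\lesssim b-b_n+1/N+\omega_N\|h\|_\infty .$$
The integrand is nonnegative. By Lemma 4(ii), for large $N$ the measure $\tilde g\tilde\nu$ gives every $\delta$-ball of $X$ mass at least some $c(\delta)>0$, independent of $n$ and $N$.

Take $n$, and then $N$, large in terms of $\delta$, $\eta$ and $h$. Then every $\delta$-ball contains a point $z$ with $\tilde\nu^z(H)\le\eta$. Together with (9), this proves:

> $(*)$ For every $\delta>0$ and all large $n$, every $\delta$-ball contains a point $z$ whose leaf carries a $C$-Gibbs measure $\tilde\nu$ with $\tilde\nu(U_0(z))=1$ and
> $$\int_{U_0(z,r/2)}h\circ f^n\,d\tilde\nu\lesssim m'(h)+\eta .$$

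The implied constant in $(*)$ does not depend on $\delta$.

**Step 3: transport.** By Lemma 1(i), $U_0(x)$ is covered by boundedly many sets $U_0(x_i,r/8)$. So we may assume $F\subset U_0(x,r/8)$.

Choose $\varepsilon\le r/16$ such that $h$ varies by at most $\eta$ over distances at most $2\varepsilon$. Take $\delta$ from Lemma 1(ii), and let $l$ be so large that $\omega_l\le\varepsilon$. Take $z\in B(x,\delta)$ and $\tilde\nu$ from $(*)$.

Lemma 1(ii) transports $F$ to a $(\rho_{n+l},1/8)$-separated subset of $U_0(z,r/4)$. The sets $U_{n+l}(y',r/4)$, $y\in F$, are disjoint and lie in $U_0(z,r/2)$. On each of them, $h\circ f^n+\eta\ge h(f^ny)$.

By Lemma 4(i) and the Bowen property, each has $\tilde\nu$-measure $\gtrsim e^{S_{n+l}\varphi(y)}$. This constant is independent of $\varepsilon$, because the radius $r/4$ is fixed. Summing over $y$ and applying $(*)$ proves the proposition. ∎

**Proposition 7.** *For every probability $m$, with $R_n$ as in Theorem A(c), and every $M>0$,*
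$$\limsup_{n\to\infty}\int_{\{R_n\le M\}}h\,dm\lesssim M\,m'(h).$$

*Proof.* Put $j=n+k_0$, $\tilde m=f_*^{-j}m$ and $A=f^{-j}\{R_n\le M\}$. Fix $p\in\mathcal N$. Let $\tilde m_\Pi$ be the conditional probability of $\tilde m$ on a typical plaque $\Pi$ of $Q_p$. For $y\in\Pi\cap A\cap B(p,r)$, (4) gives
$$\tilde m_\Pi(U_{j+n}(y))\le\frac{\tilde m_y(U_{2n+k_0}(y))}{\tilde m_y(U_{k_0}(y))}\le Me^{S_{2n}\varphi(f^{k_0}y)}\lesssim Me^{S_{j+n}\varphi(y)}.$$
Let $F$ be a maximal $(\rho_{j+n},1/4)$-separated subset of $\Pi\cap A\cap B(p,r)$. The sets $U_{j+n}(y)$, $y\in F$, cover this set. For large $n$ we have $h\circ f^j\le h(f^jy)+\eta$ on $U_{j+n}(y)$. Proposition 6, applied to $h+\eta$, now gives
$$\int_{A\cap B(p,r)}h\circ f^j\,d\tilde m_\Pi\lesssim M\,(m'(h)+2\eta)$$
for large $n$, uniformly in $\Pi$. Integrate over $\Pi$, sum over $p\in\mathcal N$, and let $\eta\to0$. ∎

If $m$ also has $C$-Gibbs conditionals, then $R_n\le C$ almost everywhere. Therefore
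$$m\le K(C)\,m'\quad\text{for any two probabilities with $C$-Gibbs conditionals.}\tag{11}$$

## 5. Proof of Theorem A

Let $\mu$ be given by Proposition 5.

**Ergodicity.** Let $Y$ be a Borel union of leaves with $\mu(Y)>0$. By (11), $\mu\le K\mu(\cdot\mid Y)$, so $\mu(Y)=1$. The upper limit of the backward Birkhoff averages of a continuous function is constant on leaves. It is therefore constant almost everywhere, and $\mu$ is ergodic.

**Proof of (b).** Let $\mathcal M$ be the set of probabilities with conditionals $\nu$, and assume it is nonempty. Let $c$ be the largest number such that $m\ge cm'$ for all $m,m'\in\mathcal M$. By (11), $c>0$.

Suppose $c<1$. Having a prescribed disintegration is a linear condition, so $(m-cm')/(1-c)\in\mathcal M$. This measure is therefore at least $cm'$. Thus $m\ge(c+c(1-c))m'$ for all $m,m'\in\mathcal M$, contradicting maximality. So $c=1$, and $\mathcal M$ has a single element $m$.

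The comparison of $m$ with $\mu$ is (11). If $\nu$ is equivariant, then $f_*m\in\mathcal M$, so $m$ is invariant. Since $m\ll\mu$ and $\mu$ is ergodic, $m=\mu$.

**Proof of (a).** Use $\mu_x$ on the leaves where it is defined and $C_1$-Gibbs. On each remaining leaf, use any $C_0$-Gibbs measure from Lemma 3. The result is a Gibbs family giving the conditionals of $\mu$. Apply (b).

**Proof of (c).** By Proposition 7, every weak limit of the restrictions $m|_{\{R_n\le M\}}$ is dominated by a multiple of $\mu$. It is also dominated by $m$. So the absolutely continuous part of $m$ has mass at least $\limsup_nm\{R_n\le M\}$, for every $M$. This proves the "if" statement and the statement about singular measures.

Conversely, let $m=D\mu$. Let $D_j(x)$ be the $\mu_x$-average of $D$ over $U_j(x)$. Since $m_x$ is proportional to $D\mu_x$, we have $R_n\le C_1D_n/D_{-n}$. For almost every $x\in B(p,r)$, (4) and Lemma 4(i) give
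$$D_{k_0}(x)\lesssim\mathbb E_\mu(D\mid\Pi_p)(x)\lesssim D_0(x).$$
On $Q_p$ we have
$$\mu\{\mathbb E_\mu(D\mid\Pi_p)>t\}\le1/t,\qquad m\{\mathbb E_\mu(D\mid\Pi_p)<1/t\}\le1/t.$$
Sum over $p\in\mathcal N$, and apply the result to each density $D\circ f^i$. By invariance of $\mu$,
$$\mu\{D_j>t\}\lesssim1/t,\qquad m\{D_j<1/t\}\lesssim1/t\qquad(j\in\mathbb Z).$$
As $m\ll\mu$, it follows that $\sup_nm\{R_n>C_1t^2\}\to0$ when $t\to\infty$.

**The measure $\mu$ is an equilibrium state.** By (6), $\sum_Ee^{S_n\varphi}\asymp_\varepsilon1$ for every maximal $(d_n,\varepsilon)$-separated $E\subset X$ with $\varepsilon\le r$. So the pressure is $0$, as claimed in §3. For a finite partition $\mathcal P$ of diameter at most $r$, (6) also gives
$$H_\mu\Big(\bigvee_{k=0}^nf^{-k}\mathcal P\Big)\ge-n\mu(\varphi)-O(1).$$
Hence $h_\mu(f)+\mu(\varphi)\ge0$.

**Uniqueness.** We first show that, for $0<\varepsilon\le1$, each $B_N(x,1/4)$ is covered by a number of sets of $d_N$-diameter at most $\varepsilon$ that is bounded independently of $x$ and $N$.

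Let $y,y'\in B_N(x,1/4)$, with $d(y,y')$ small enough to apply (A2) with $\varepsilon/2$. The resulting point lies in $U_N(y)$. So $d(f^jy,f^jy')\le\omega_{N-j}+\varepsilon/2$ for $0\le j\le N$. It therefore suffices to specify approximate positions at time $0$ and at a bounded number of final times.

Now let $\mu'$ be ergodic. Let $\mathcal A$ be a finite partition of $d_n$-diameter at most $1/4$, and put $H=H_{\mu'}(\mathcal A)$. By Markov's inequality, the atoms of $\bigvee_{i<k}f^{-in}\mathcal A$ of mass at least $e^{-k(H+1)}$ have total mass at least $1/(H+1)$. There are at most $e^{k(H+1)}$ of them, and each lies in a ball $B_{nk}(x,1/4)$.

Katok's formula [Ka, Theorem 1.1] states that $h_{\mu'}(f)$ is the limit, as $\varepsilon\to0$, of the exponential growth rate of the least number of $d_N$-balls of radius $\varepsilon$ needed to cover a fixed mass in $(0,1)$. With the covering property above, it gives
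$$n\,h_{\mu'}(f)\le H_{\mu'}(\mathcal A)+1.\tag{12}$$

Suppose $\mu'\ne\mu$ is an ergodic equilibrium state. Choose a continuous $\psi$ with $\mu(\psi)=0$ and $\mu'(\psi)=3$. Choose $\varepsilon\le r$ so that $\psi$ varies by at most $1$ over distances at most $2\varepsilon$. For a maximal $(d_n,\varepsilon)$-separated set $E$, take a Borel partition $\{A_e\}_{e\in E}$ with $B_n(e,\varepsilon/2)\subset A_e\subset B_n(e,\varepsilon)$.

Let $Y_n$ be the union of the atoms meeting $\{S_n\psi>2n\}$. Then $Y_n\subset\{S_n\psi>n\}$, so $\mu'(Y_n)\to1$ and $\mu(Y_n)\to0$. By (12), (6) and Jensen's inequality,
$$\begin{aligned}0=n\big(h_{\mu'}(f)+\mu'(\varphi)\big)&\le\sum_e\mu'(A_e)\log\frac{\mu(A_e)}{\mu'(A_e)}+O(1)\\&\le\mu'(Y_n)\log\mu(Y_n)+O(1).\end{aligned}$$
The right side tends to $-\infty$, a contradiction. Ergodic decomposition completes the proof. ∎

## 6. Proof of Theorem B

We construct a Markov chain that is trapped near a bounded part of an irrational line in the center torus. Its hitting distributions on unstable leaves define the family $\mu^u$.

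### 6.1 The map

Let $\gamma=(\sqrt5-1)/2$, $v=(1,\gamma)$ and $A=\begin{pmatrix}13&8\\8&5\end{pmatrix}$. Then $Av=\lambda v$ with $\lambda=9+4\sqrt5$. Put $\tau(x)=\cos2\pi x_1$. On $X=\mathbb T^2\times\mathbb T^2$ define
$$T(x,z)=(Ax,\ z+\tau(x)v),\qquad\iota(x,z)=\big(x,\ z+(\tfrac12,0)\big),\qquad f=\iota T .$$
The map $f$ is analytic, preserves volume and acts by translations between the fibres. So it is a center isometry.

The unstable leaves of both $T$ and $f$ are the orbits of the flow
$$u_s(x,z)=(x+sv,\ z+\kappa(x,s)v),\qquad\kappa(x,s)=\sum_{j\ge1}\big[\tau(A^{-j}x+\lambda^{-j}sv)-\tau(A^{-j}x)\big].$$
We have $Tu_s=u_{\lambda s}T$, and $\iota$ commutes with $T$ and $u_s$. The function $\kappa$ is Hölder for bounded $s$, and $|\kappa(x,s)|\le2\pi|s|/(\lambda-1)\le|s|/2$.

To prove minimality, note that a minimal set of $u$ projects onto the base. It meets each fibre in a coset of its stabilizer under fibre translations. If it is not all of $X$, some nontrivial character is trivial on that stabilizer. This gives $n\in\mathbb Z^2\setminus\{0\}$ and a continuous $\chi:\mathbb T^2\to S^1$ such that $\Psi(x,z)=\chi(x)e^{2\pi i\,n\cdot z}$ is $u$-invariant.

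The function $(\Psi\circ T)/\Psi$ is $u$-invariant and depends only on $x$. Hence it is constant:
$$\chi(Ax)\,\chi(x)^{-1}e^{2\pi i(n\cdot v)\tau(x)}=\text{const}.$$
Since $1$ is not an eigenvalue of $A$, the map $\chi$ is null-homotopic. So $(n\cdot v)\tau=\psi-\psi\circ A+c$ for a continuous real $\psi$. Integration gives $c=0$, whereas evaluation at $0$ gives $c=n\cdot v\ne0$.

Thus the unstable foliation is minimal. The same argument applies to the stable foliation.

### 6.2 A trapped Markov chain

Put $n_0=(1,0)$, $n_1=(0,1)$ and $n_{k+2}=n_k-n_{k+1}$. Then $n_k\cdot v=\gamma^k$ and $|n_k|=O(\gamma^{-k})$. So
$$b(z)=4\pi\sum_{k\ge0}\gamma^{k/2}\sin(4\pi\,n_k\cdot z)$$
is $\frac12$-Hölder and invariant under translation by $(\frac12,0)$. Define the even function
$$\Phi(t)=\int_0^tb(sv)\,ds=\sum_{k\ge0}\gamma^{-k/2}\big(1-\cos(4\pi\gamma^kt)\big).$$
For $|t|\ge1$ there is $k$ with $\gamma^k|t|\in[\frac18,\frac14]$. Hence $\Phi(t)\ge2|t|^{1/2}$, and $e^{-\Phi}$ is integrable.

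Let $\mathcal D=\{-\frac13,0,\frac13\}$. For $a\in\mathcal D$, the map $Tu_a$ adds $\zeta_a(x)v$ to the fibre coordinate, where
$$\zeta_a(x)=\kappa(x,a)+\cos2\pi(x_1+a).$$
Among the three cosines, one is at least $\frac12$ and one is at most $-\frac12$. Therefore
$$|\zeta_a|\le2,\qquad\max_a\zeta_a\ge\tfrac13,\qquad\min_a\zeta_a\le-\tfrac13.$$
Put
$$\Gamma_a(x,z)=\int_0^{\zeta_a(x)}\exp\Big(\int_0^sb(z+s'v)\,ds'\Big)ds .$$
At each point, the three numbers $\Gamma_a$ include both signs. So $\alpha\mapsto\sum_ae^{\alpha\Gamma_a}$ has a unique minimizer $\alpha_*$. It depends smoothly on $(\Gamma_a)$ by the implicit function theorem. The functions $p_a=e^{\alpha_*\Gamma_a}/\sum_{a'}e^{\alpha_*\Gamma_{a'}}$ are positive, Hölder and $\iota$-invariant, and
$$\sum_ap_a=1,\qquad\sum_ap_a\Gamma_a=0.\tag{13}$$

Consider the Markov chain $\xi_{n+1}=Tu_{a_n}\xi_n$, where $a_n=a$ with probability $p_a(\xi_n)$. The set
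$$Y=\mathbb T^2\times\{tv:t\in\mathbb R\}$$
is a $T$-invariant Borel union of leaves. If $\xi_0\in Y$, write $\xi_n=(x_n,t_nv)$. Then $t_{n+1}=t_n+\zeta_{a_n}(x_n)$.

**Lemma 8.** *If $t_0$ is a bounded random variable, then $\liminf_N\frac1N\sum_{n<N}\mathbb P(|t_n|\le2)>0$.*

*Proof.* Let $F(t)=\int_0^{|t|}e^{\Phi(s)}\int_s^\infty e^{-\Phi(s')}\,ds'\,ds\ge0$. Away from $0$, we have $(e^{-\Phi}F')'=-e^{-\Phi}$. So, for $|t|>2$ and $\zeta=\zeta_a(x)$,
$$F(t+\zeta)-F(t)=F'(t)\,\Gamma_a(x,tv)-\int_t^{t+\zeta}\!\!\int_t^se^{\Phi(s)-\Phi(s')}\,ds'\,ds .$$
The double integral is at least $\frac12e^{-2\|b\|_\infty}\zeta^2$. By (13), there are $c,c'>0$ with
$$\mathbb E\big(F(t_{n+1})-F(t_n)\mid\xi_n\big)\le-c+c'\,1_{\{|t_n|\le2\}}.$$
Take expectations, sum over $n<N$, and use $F\ge0$. ∎

### 6.3 The leaf measures and the potential

For the chain started at $\xi$, we have $T^{-N}\xi_N=u_{s_N}\xi$ with $s_N=\sum_{n<N}\lambda^{-n}a_n$. Let $\sigma_\xi$ be the law of the limit $u_{s_\infty}\xi$; note that $|s_\infty|<1$. On each leaf $L$, let $d\xi$ be the length measure given by the flow $u$, and put
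$$\mu^u_L=\int_L\sigma_\xi\,d\xi .$$
Using $s_N$ in place of $s_\infty$ gives the measure $Z_N(y)\,dy$, where
$$Z_N(y)=\sum_{a_0,\dots,a_{N-1}}\ \prod_{n<N}p_{a_n}(u_{-r_n}T^ny),\qquad r_n=\sum_{j=n}^{N-1}\lambda^{n-j}a_j .$$
For $\psi\in C_c(\mathbb R)$, the integrals $\int\psi(s)Z_N(u_s\xi)\,ds$ converge uniformly in $\xi$, because $|s_\infty-s_N|\le\lambda^{-N}$. So $\mu^u$ is a continuous family of Radon measures. Every leaf segment of length $3$ has measure at least $1$.

**Lemma 9.** *The functions $\varphi_N=\log\big(Z_{N+1}/(Z_N\circ T)\big)$ converge uniformly to a Hölder function $\varphi$.*

*Proof.* For $y\in X$, define an operator on $C([-1,1])$ by
$$\mathcal L_yg(s)=\sum_ap_a(u_{-a-s/\lambda}\,y)\,g(a+s/\lambda).$$
Then $Z_N(y)=(\mathcal L_{T^{N-1}y}\cdots\mathcal L_y1)(0)$.

Choose $\beta,H>0$ such that all functions $s\mapsto\log p_a(u_sy)$ on $[-1,1]$ have $\beta$-Hölder constant at most $H$. Let $\mathcal C_J$ be the cone of positive functions whose logarithm has $\beta$-Hölder constant at most $J$. Each $\mathcal L_y$ maps $\mathcal C_J$ into $\mathcal C_{J'}$, where $J'=(J+H)\lambda^{-\beta}$. For large $J$ we have $J'<J$, so $\mathcal C_{J'}$ has finite diameter in the Hilbert metric of $\mathcal C_J$.

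By Birkhoff's theorem [Bi], a linear self-map of a cone whose image has Hilbert diameter $\Delta<\infty$ contracts that metric by the factor $\tanh(\Delta/4)$. Hence
$$q_N=\frac{\mathcal L_{T^Ny}\cdots\mathcal L_{Ty}(\mathcal L_y1)}{\mathcal L_{T^Ny}\cdots\mathcal L_{Ty}1}$$
satisfies $\log(\sup q_N/\inf q_N)=O(\vartheta^N)$ for some $\vartheta<1$, uniformly in $y$.

Each value of $q_{N+1}$ is a convex combination of values of $q_N$, and $\varphi_N(y)=\log q_N(0)$. So $\varphi_N$ converges uniformly, at rate $O(\vartheta^N)$.

The formula for $Z_N$ shows that, for a fixed exponent, the Hölder constant of $\varphi_N$ grows at most exponentially in $N$. To estimate $|\varphi(y)-\varphi(y')|$, take $N$ to be a small multiple of $|\log d(y,y')|$. The two bounds then show that $\varphi$ is Hölder. ∎

Since $T$ multiplies leaf length by $\lambda$,
$$T^{-1}_*(Z_N\,dy)=\lambda\,(Z_N\circ T)\,dy=\lambda e^{-\varphi_N}Z_{N+1}\,dy .$$
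In the limit, $T^{-1}_*\mu^u_{TL}=\lambda e^{-\varphi}\mu^u_L$. Expanding a segment until its length is at least $3$ now shows that $\mu^u_L$ has full support.

Both $\varphi$ and $\mu^u$ are $\iota$-invariant. So (1) holds for $f$ with $\log\lambda$ in place of $P$. The family $\nu^u$ of (2) is the same for $f$ and $T$, and it is continuous and equivariant under both.

We check that $\log\lambda$ is the pressure of $(f,\varphi)$. As in §1.3, $\nu^u$ is Gibbs with $\log\lambda$ in place of $P$. Lemma 4(i), which does not use the Bowen property, gives
$$\nu^u_x(U_n(y,s))\asymp_s\lambda^{-n}e^{S_n\varphi(y)}\qquad(y\in U_0(x)).$$

For the lower bound, a maximal $(\rho_n,\varepsilon)$-separated subset of $U_0(x,\varepsilon/2)$ is $(d_n,\varepsilon)$-separated and has $\sum e^{S_n\varphi}\gtrsim_\varepsilon\lambda^n$.

For the upper bound, use (A2). Every $(d_n,3\varepsilon)$-separated subset of $X$ is $\varepsilon$-shadowed by $(\rho_n,\varepsilon)$-separated subsets of a fixed finite collection of sets $U_0(x_i,\varepsilon)$. Its partition sum is therefore $\lesssim_\varepsilon\lambda^ne^{n\,\mathrm{osc}(\varphi,\varepsilon)}$, where $\mathrm{osc}$ is the modulus of continuity. Letting $\varepsilon\to0$ gives $P=\log\lambda$. This proves assertion 1.

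### 6.4 A non-invariant measure with conditionals $\nu^u$

Let $o=(0,0)$ and $\sigma=\int_0^1\sigma_{u_so}\,ds$. Then $\sigma\le\mu^u_{W(o)}$, so $\sigma=g\nu^u_o$ with $g\in L^1(\nu_o^u)$. Let $m_0$ be a weak limit of Cesàro averages of $T^n_*\sigma$.

We claim that $m_0$ has conditionals $\nu^u$. Consider an open flow box of $u$. Such boxes exist around every point and with any length, since $u$ has no closed orbit. For $\psi$ continuous and compactly supported in the box, define $\bar\psi$ on the plaque with midpoint $t$ to be the $\nu^u_t$-integral of $\psi$ over that plaque. The function $\bar\psi$ is continuous.

A finite measure has conditionals $\nu^u$ on the plaques of the box exactly when
$$\int\psi_1\bar\psi_2=\int\bar\psi_1\psi_2\qquad\text{for all such }\psi_1,\psi_2.\tag{14}$$
To see this, disintegrate the measure and multiply $\psi_1$ by arbitrary continuous functions of $t$.

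Approximate $g$ in $L^1$ by a nonnegative, compactly supported Lipschitz function. After composition with $T^{-n}$, that function varies by $O(\lambda^{-n})$ on each plaque. Also, $T^n_*\nu_o^u$ is proportional to $\nu^u_{T^no}$. So, on the box, the total variation distance from $T^n_*\sigma$ to the measures satisfying (14) tends to zero. Hence $m_0$ satisfies (14), which proves the claim.

The measure $T^n_*\sigma$ is the law of a point $u_s\xi_n$, for a random $s$ with $|s|<1$. Here the chain starts uniformly on $u_{[0,1]}o$. If $|t_n|\le2$, this point lies in the compact set $\mathbb T^2\times\{tv:|t|\le3\}$. By Lemma 8, this compact set has positive $m_0$-measure. So $m_0(Y)>0$.

Since $Y$ is a union of leaves, $m=m_0(\cdot\mid Y)$ has conditionals $\nu^u$. Its image $f_*m$ is carried by $\iota Y$. Because $\gamma$ is irrational, $tv\equiv(\frac12,0)\pmod{\mathbb Z^2}$ has no solution. Therefore $Y\cap\iota Y=\emptyset$, and $f_*m\perp m$. ∎

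**Remark.** This example is not accessible. We do not settle the question of [CR1] for accessible center isometries and potentials without the Bowen property.
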